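# The degree of Gorenstein canonical Fano threefolds in characteristic p > 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Fano threefold with Gorenstein canonical singularities over an algebraically closed field of characteristic $p>5$. We prove that $(-K_X)^3\le 72$, with equality only for $\mathbb P(1,1,1,3)$ and $\mathbb P(1,1,4,6)$. It follows that smooth K3 surfaces of genus at least $38$ are not extendable in these characteristics.

## 1. Introduction

Fano threefolds with Gorenstein canonical singularities occur as anticanonical models of smooth weak Fano threefolds and as extensions of K3 surfaces. The Fano–Iskovskikh conjecture asserts that their degree $(-K_X)^3$ is at most $72$. Over $\mathbb C$ it was proved by Prokhorov [Pr], who also determined the cases of equality. Jiang, Zhang and Zou [JZZ] have since extended the inequality to all complex canonical Fano threefolds.

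We recall what is known in positive characteristic. Smooth Fano threefolds were classified by Tanaka and Asai–Tanaka (see [Ta]). For singular ones and $p>5$, Das [Da] bounded the degree, non-explicitly, assuming a klt Calabi–Yau boundary with coefficients in a fixed DCC set. Sato [Sa] proved boundedness under further assumptions. Recent work of J. Liu and X. Jiang (see [XJ]) gives boundedness of $\epsilon$-lc Fano threefolds for all sufficiently large $p$. To our knowledge, the sharp bound in the singular case was not known for any specified prime.

Our main result is the following.

**Theorem 1.1.** *Let $X$ be a Fano threefold with Gorenstein canonical singularities over an algebraically closed field $k$ of characteristic $p>5$. Then $(-K_X)^3\le72$. Equality holds if and only if $X$ is $\mathbb P(1,1,1,3)$ or $\mathbb P(1,1,4,6)$.*

It has the following consequence, whose complex analogue follows from [Pr] and [Is].

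**Corollary 1.2.** *Let $S\subset\mathbb P^g$ be a smooth nondegenerate K3 surface of degree $2g-2$ over $k$. If $g\ge38$, then every threefold in $\mathbb P^{g+1}$ having $S$ as a hyperplane section is a cone.*

Prokhorov's proof goes through Mori fibre spaces and relies on results about terminal $\mathbb Q$-Fano threefolds in characteristic zero. We instead look for a valuation whose values on $H^0(-K_X)$ span a polytope with an interior lattice point. Such a polytope is forced to be reflexive, which reduces the problem to the toric case (Section 2). After proving very ampleness in Section 3, we construct the valuation when $X$ has a del Pezzo fibration (Section 4) and when it has none (Section 5).

## 2. Preliminary results

We may enlarge $k$ and assume it uncountable. We use resolution of singularities [CP] and the minimal model program [HNT, Thm. 1.1] for threefolds, together with the following facts, all valid for $p>5$.

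* **(A)** Klt threefolds are Cohen–Macaulay and have rational singularities [ABL, Cor. 1.3]. Klt Fano threefolds are rationally chain connected [GNT].
* **(B)** On a normal projective threefold whose canonical divisor is $\mathbb Q$-Cartier and not big, $H^1(-L)=0$ for every nef and big Cartier divisor $L$ [KT, Thm. A].
* **(C)** If $(Y,\Delta)$ is a projective threefold pair with $\Delta\ge0$ and $-(K_Y+\Delta)$ nef and big, then its non-klt locus is connected [NT, Thm. 1.2].
* **(D)** A canonical del Pezzo surface $\Phi$ over a field $K=H^0(\mathcal O_\Phi)$ is geometrically normal and geometrically canonical. Geometrically klt pairs on it are klt [BT, Thm. 1.6, Prop. 2.3].
* **(E)** A general hyperplane section of a canonical threefold has only rational double points [ST].

Until Section 6, $X$ is as in Theorem 1.1. We set $H=-K_X$, $d=H^3$ and $V=H^0(X,H)$, and also write $H$ for its pullbacks.

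**Lemma 2.1.** *We have $H^i(\mathcal O_X)=0$ for $i>0$, and $\dim V\ge d/2+3$.*

*Proof.* By (B) and duality, $H^2(mH)=H^3(mH)=0$ for $m\ge0$. In particular the Picard scheme is smooth. It has dimension zero by (A), so $H^1(\mathcal O_X)=0$. The cubic polynomial $\chi(mH)$ changes sign under $m\mapsto-1-m$, whence
$$\chi(mH)=(2m+1)\big(1+m(m+1)d/12\big).$$
Finally, $h^0(H)\ge\chi(H)$. ∎

By (A), $H^1(\mathcal O)$ vanishes on a resolution as well. Hence every curve dominated by $X$ is rational.

Choose local coordinates at a smooth point of a model over $X$, and an order on $\mathbb N^3$ which is a well-ordering and is lexicographic in some basis of $\mathbb Z^3$. For $0\ne s\in H^0(mH)$, let $\nu(s)$ be the least exponent in the expansion of $s$. Put $A=\nu(V\setminus 0)$ and $P=\operatorname{conv}A$, so that $|A|=\dim V$. Volumes of polytopes are normalized so that a unimodular simplex has volume one.

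**Lemma 2.2.** *Assume that $A$ affinely generates $\mathbb Z^3$ and that $P$ has an interior lattice point. Then $d\le72$. If $d=72$, then $X$ is $\mathbb P(1,1,1,3)$ or $\mathbb P(1,1,4,6)$.*

*Proof.* The $m$-fold sum of $A$ consists of values of sections of $mH$. Its cardinality is asymptotic to $\operatorname{Vol}(P)m^3/6$ by [Kh]. Hence $\operatorname{Vol}(P)\le d$.

For the opposite inequality we use the count behind Hibi's lower bound theorem [Hi]. Let $P$ have $b$ boundary and $i\ge1$ interior lattice points. Triangulate the boundary using all $b$ points, and take the cone from an interior lattice point. This gives $2b-4$ tetrahedra. Subdividing at each further interior point adds at least three. So
$$d\ge \operatorname{Vol}(P)\ge2(b+i)-6+(i-1)\ge 2|A|-6+(i-1)\ge d+(i-1).$$
Therefore $i=1$, $A=P\cap\mathbb Z^3$, and all the tetrahedra are unimodular. Thus $P$ is a translate of a reflexive polytope of volume $d$. By [KS], or by [Pr] for complex toric varieties, $d\le72$, and equality holds only for the anticanonical polytopes of the two spaces in the statement.

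Assume $d=72$. The unimodular triangulation shows that every lattice point of $mP$ is a value on $H^0(mH)$. There are no other values, by the volume inequality applied to $mH$. By [An], there is then a flat polarized family $\mathcal X\to\operatorname{Spec}k[t]$ whose nonzero fibres are $X$ and whose special fibre is the toric variety $X_P$.

We have $X_P=\operatorname{Proj}B$, where $B=k[x_0,x_1,x_2,y,z]/(q_0)$ has weights $1,1,1,2,3$, and $q_0$ is $y$ or $x_0x_2-x_1^2$. The polarization is $\mathcal O(6)$. The sheaf $\mathcal O(1)$ is invertible on the complement $U$ of a finite set. As $B$ is Cohen–Macaulay of dimension four, $H^0(U,\mathcal O(m))=B_m$ and $H^1(U,\mathcal O(m))=0$ for all $m$.

Since $6$ is invertible in $k$, the sheaf $\mathcal O_U(1)$ extends, as a sixth root of the polarization, to all infinitesimal neighbourhoods of $U$ in $\mathcal X$. By the vanishing of $H^1$, the sections of its powers form a flat graded deformation of $B$. So over $k[[t]]$ the family is defined in $\mathbb P(1,1,1,2,3)$ by one form $q$ of degree two lifting $q_0$. Either $q$ involves $y$, or it is a nondegenerate quadratic form in the $x_i$. Hence $X$ becomes one of the two spaces over an extension of $k$, and therefore over $k$. ∎

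A *terminal model* of $X$ is a projective crepant birational morphism $Y\to X$ with $Y$ terminal and $\mathbb Q$-factorial. Such a $Y$ has isolated singularities. A *del Pezzo fibration* of $X$ is a morphism $\pi:Y\to\mathbb P^1$ from a terminal model with $\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^1}$. Its *degree* is $H^2\cdot F$, where $F$ is a fibre. The degree of a pencil without fixed components is defined in the same way.

**Lemma 2.3.** *Suppose that $X$ has a pencil without fixed components whose degree is less than $\sqrt d$. Then it becomes a morphism on some terminal model, and its Stein factorization is a del Pezzo fibration.*

*Proof.* Let $F,F'$ be general members on a terminal model $Y$. Since $Y$ has isolated singularities, $H\cdot F\cdot F'$ is a nonnegative integer. By the Hodge index theorem it is at most $(H^2\cdot F)^2/d<1$, so it vanishes.

Run a $(K_Y+\varepsilon F)$-minimal model program over $X$. It consists of flops, because $F$ is mobile. We may thus assume $F$ nef over $X$. Every curve in $F\cap F'$ is contracted in $X$, so $F$ is nef. Writing $H$ as the sum of an ample and an effective $\mathbb Q$-divisor, we see that $F\cap F'$ contains no curve. As $Y$ is $\mathbb Q$-factorial, it is empty. The base of the Stein factorization is rational. ∎

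We fix notation for a del Pezzo fibration of degree $\delta$. Let $K=k(t)$, and let $\Phi$ be the anticanonical model of the generic fibre. By (D), the minimal resolution $T$ of $\Phi_{\overline K}$ is a weak del Pezzo surface of degree $\delta\le9$. Write
$$\mathcal E=\pi_*\mathcal O_Y(H)=\bigoplus_{i=0}^{\delta}\mathcal O(a_i),\qquad a_0\ge\dots\ge a_\delta .$$
The summands give sections $x_i\in H^0(H-a_iF)$, which form a basis of $H^0(-K_T)$. The sections $t^jx_i$ with $0\le j\le a_i$ form a basis of $V$.

The next argument follows C. Jiang's use of connectedness in [CJ].

**Lemma 2.4.** *Let $D\in|mH-jF|$, and let $D_T$ be the induced divisor on $T$. If $(T,\lambda D_T)$ is log canonical for some $0<\lambda\le1/m$, then $j\le2/\lambda$.*

*Proof.* Otherwise $c=2/j$ satisfies $0<c<\lambda$. Put $\Delta=cD+F_1+F_2$, for distinct fibres $F_1,F_2$. Then $-(K_Y+\Delta)\equiv(1-cm)H$ is nef and big. The pair $(T,cD_T)$ is klt, so by (D) the non-klt locus of $(Y,\Delta)$ does not dominate $\mathbb P^1$. It contains $F_1$ and $F_2$, contradicting (C). ∎

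**Lemma 2.5.** *The pair $(T,\frac16D)$ is log canonical for every $D\in|-K_T|$. Moreover, $a_0\le12$ and $a_\delta\le2$. In particular, $\dim V\le29$ if $\delta\le2$.*

*Proof.* Since $p>3$, a general $C\in|-K_T|$ is a smooth elliptic curve. Blow up the $\delta$ base points of the pencil spanned by $C$ and $D$. This is crepant for $\frac16D+\frac56C$ and turns $C$ and $D$ into fibres of a relatively minimal elliptic fibration. Every fibre in Kodaira's list has log canonical threshold at least $\frac16$. This proves the first assertion, and Lemma 2.4 gives $a_0\le12$.

A general member of $|H-a_\delta F|$ induces a smooth curve on $T$, because the $k$-span of the $x_i$ is Zariski dense in $H^0(-K_T)$. Lemma 2.4 with $\lambda=1$ gives $a_\delta\le2$. ∎

## 3. The anticanonical embedding

**Proposition 3.1.** *Assume $d\ge54$. Then $H$ is very ample, and*
$$h^0(H)=d/2+3,\qquad h^0(2H)=5d/2+5,\qquad h^0(3H)=7d+7.$$
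*If $X$ has no del Pezzo fibration, then its ideal is generated by quadrics.*

*Proof.* Put $N=\dim V-1\ge d/2+2$, so that $\dim V\ge30$. Let $W\subset\mathbb P^N$ be the image of $X$. On a resolution $\widetilde X$ write $H=M+B$, with $|M|$ free and $B$ the fixed part. Also write $K_{\widetilde X}=-H+Z$, with $Z\ge0$ exceptional. We have
$$d\ge H^2\cdot M\ge H\cdot M^2\ge M^3 .$$
As $H$ is ample on $X$, the equality $M^3=d$ holds only if $|H|$ is free.

*Step 1: $W$ is not a curve.* Otherwise $M\equiv eF$ for a pencil $F$ and some $e\ge N$. Then $H^2\cdot F=1$, contradicting Lemmas 2.3 and 2.5.

*Step 2: $W$ is not a surface.* Suppose it is. Let $\Gamma$ be a general fibre of the Stein factorization $\widetilde X\to W'\to W$. Then $M^2\equiv e\Gamma$ with
$$e=\deg(W'/W)\deg W,\qquad \deg W\ge N-1>d/2.$$
Hence $H\cdot\Gamma=1$ and $W'\to W$ is birational. So $B$ has a unique component $G$ dominating $W$. It has coefficient one and is birational to $W$.

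An exceptional divisor dominating $W$ lies over the base locus, and is therefore a component of $B$. Thus $K_{\widetilde X}\cdot\Gamma=\alpha-1$, where $\alpha\ge0$ is the coefficient of $G$ in $Z$. This number is even by adjunction. So $\alpha\ge1$ and $G$ is exceptional. Let $\xi\in X$ be the generic point of its centre.

Suppose first that $\xi$ is a closed point. Take general $s_1,s_2\in V$. Their moving parts meet $G$ transversally in $e\ge3$ points. At each of these there are coordinates $u,v_1,v_2$ with $G=\{u=0\}$ and $s_j=uv_j$. We obtain distinct branches $\Gamma_1,\dots,\Gamma_e$ of $\{s_1=s_2=0\}$ through $\xi$.

By prime avoidance, we can add to $s_2$ an element of the square of the ideal of these branches so that $s_1,s_2$ become a regular sequence at $\xi$. They then define a Gorenstein curve germ. Its dualizing module is generated by the residue $\theta$ of $\omega/(s_1s_2)$, where $\omega$ generates $\omega_X$. On each $\Gamma_i$ the form $\theta$ has order $\alpha-2\ge-1$.

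The dualizing module also contains a form $r\theta$ with simple poles of opposite residues on $\Gamma_1,\Gamma_2$, vanishing identically on $\Gamma_3$. It is obtained by trace from the nodal union of $\Gamma_1$ and $\Gamma_2$. The pole on $\Gamma_1$ forces $r$ to be a unit, whereas $r$ vanishes on $\Gamma_3$. This is a contradiction.

So $\mathcal O_{X,\xi}$ is a canonical local ring of dimension two. Let $X'$ be the blow-up of its maximal ideal $\mathfrak m$ if it is regular, and its minimal resolution otherwise. The singularity is rational, so $\mathfrak m\mathcal O_{X'}$ is invertible. A general $s\in V$ satisfies $\operatorname{ord}_G(s)=1=\operatorname{ord}_G(\mathfrak m)$. It therefore generates $\mathfrak m\mathcal O_{X'}$ at the centre of $G$.

If this centre were a closed point of $X'$, the restrictions to $G$ of all ratios $s'/s$ with $s'\in V$ would be algebraic over $k(\xi)$. But they generate $k(W)$. Hence $G$ is a divisor on $X'$. The minimal resolution is crepant and $\alpha\ge1$, so $X$ is smooth at $\xi$ and $G$ is given by the ordinary blow-up.

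The rulings of $G$ are then mapped to lines in $W$. They define a pencil on $X$ whose general member imposes at most two conditions on $V$. Some member of $|H|$ thus contains $\lfloor N/2\rfloor>d/4$ members of the pencil. So the pencil has degree at most three. Lemma 2.3 gives a fibration in which at most two of the $a_i$ are nonnegative. Then $\dim V\le26$, a contradiction.

*Step 3: $W$ is a threefold.* Now $\deg W\ge N-2\ge d/2$. If the map is not birational, then $|H|$ is free and $X$ is a double cover of a variety of minimal degree $d/2$. This variety is a rational normal scroll. Its planes give a pencil of degree two on $X$, contradicting Lemmas 2.3 and 2.5.

So the map is birational, and the intersection $\Gamma$ of two general members of $|M|$ is an integral Gorenstein curve. We have
$$h^0(M|_\Gamma)\ge N-1\ge d/2+1,\qquad \chi(M|_\Gamma)=-\tfrac12K_{\widetilde X}\cdot M^2\le d/2 .$$
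Thus $M|_\Gamma$ is special. Clifford's theorem for integral curves [KM] gives $h^0(M|_\Gamma)\le M^3/2+1$. Hence $M^3=d$, the system $|H|$ is free, and $N=d/2+2$.

We may now take $\Gamma$ on $X$. It has genus $g=d/2+1$, the map $V\to H^0(\omega_\Gamma)$ is onto, and its canonical map is birational. By Noether's theorem for nonhyperelliptic integral Gorenstein curves [KM], its canonical ring is generated in degree one.

The restriction sequences for the two hyperplane sections now show, by induction on $m$, that $R=\bigoplus_m H^0(mH)$ is generated in degree one. They also show that the canonical ring of $\Gamma$ is the quotient of $R$ by a regular sequence of two linear forms. This gives very ampleness and the stated dimensions.

A general $\Gamma$ is therefore smooth. By Petri's theorem [SD1], either its ideal, and hence that of $X$, is generated by quadrics, or $\Gamma$ is trigonal and its quadrics cut out a surface scroll of degree $g-2$. In the latter case, the intersection of the quadrics through $X$ has a four-dimensional component of degree $g-2$ containing $X$. This is a rational normal scroll. Its ruling gives a pencil of degree three on $X$, and Lemma 2.3 applies. ∎

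## 4. The case of a del Pezzo fibration

Assume that $d\ge72$ and that $X$ has a del Pezzo fibration. Put $a=\sum a_i$. By Proposition 3.1, all $a_i$ are nonnegative and
$$a+\delta+1=\dim V=d/2+3\ge39. \tag{1}$$
Lemma 2.5 gives $\delta\ge3$. For the next two degrees we examine the equations in the scroll $\mathbb P(\mathcal E)$, as is done for trigonal threefolds in [PCS].

**Lemma 4.1.** *We have $\delta\ne3,4$.*

*Proof.* Give $x_i$ weight $a_i$. A section of $(\operatorname{Sym}^m\mathcal E)(-b)$ involves only monomials of weight at least $b$. Recall that $\Phi$ is geometrically normal and is not a cone.

If $\delta=3$, the kernel of $\operatorname{Sym}^3\mathcal E\to\pi_*\mathcal O_Y(3H)$ is a line bundle $\mathcal O(b)$, corresponding to the equation of $\Phi$. By (1), $d=2a+2$, so
$$h^0(\mathcal O(b))\ge(15a+20)-(7d+7)=a-1 .$$
The equation involves $x_3$. Hence $a-2\le b\le2a_0+a_3\le26$, contradicting (1).

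If $\delta=4$, the kernel of $\operatorname{Sym}^2\mathcal E\to\pi_*\mathcal O_Y(2H)$ is $\mathcal O(b_1)\oplus\mathcal O(b_2)$ with $b_1\ge b_2$. It corresponds to quadrics $Q_1,Q_2$ defining $\Phi$. It has at least $(6a+15)-(5d/2+5)=a$ independent sections. With $\beta=\max(b_2,0)$, this gives
$$a-2\le b_1+\beta. \tag{2}$$
The geometry of $\Phi$ gives the following bounds.

* $Q_1$ is geometrically irreducible, so $b_1\le2a_1$ and $b_1\le a_0+a_2$.
* $\Phi$ does not contain the plane $x_0=x_1=0$, so $\beta\le2a_2$.
* $\Phi$ is not a cone, so $\beta\le a_0+a_4$.
* $\Phi$ is not singular along the line $x_0=x_1=x_2=0$, so either $b_1\le a_0+a_3$ or $\beta\le2a_3$.

Inserting $b_1\le 2a_1$ and $\beta\le a_0+a_4$ into (2) yields
$$a_2+a_3\le a_1+2. \tag{3}$$

Suppose $b_1\le a_0+a_3$. Then (2) and $\beta\le2a_2$ give $a_1+a_4\le a_2+2$. With (3) we get $a_3+a_4\le4$. Hence $a\le2+2a_0+a_3+a_4\le30$.

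Suppose $\beta\le2a_3$. Then (2) and $b_1\le a_0+a_2$ give $a_1+a_4\le a_3+2$. With (3) we get $a_3\le a_2\le4$, and so $a_1\le6$. Hence $a\le2+2a_1+2a_3\le22$.

Both conclusions contradict (1). ∎

For $\delta=5$, the map $H^0(-K_T)\otimes\mathcal O_T\to J^2(-K_T)$ to the bundle of $2$-jets is a map between bundles of rank six. Its determinant is a section of $-2K_T$, which we call the *Wronskian*.

**Lemma 4.2.** *If $\delta\ge5$, then $H^0(-K_T)$ generates $2$-jets at a general point. If $\delta=5$, then the divisor of the Wronskian is a sum of two anticanonical divisors.*

*Proof.* After blowing up general points we may assume $\delta=5$. Then $H^0(-K_T)$ is the six-dimensional space of plane cubics through a curvilinear scheme of length four. A cubic with a triple point at a general point $y$ consists of three lines through $y$. Each meets the scheme in length at most one, so the cubic cannot contain the scheme. This proves the first assertion.

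If $-K_T$ is ample, the Wronskian vanishes along the ten lines, whose sum lies in $|-2K_T|$. In the usual notation, five of them form the anticanonical divisor $E_1+E_2+L_{12}+L_{23}+L_{14}$. Hence the other five also form one.

In general, $T$ is a specialization of surfaces with ample $-K$, obtained by moving the four points. The Wronskian specializes to a nonzero section, and the decomposition passes to the limit. ∎

**Lemma 4.3.** *We have $\delta\ne5$.*

*Proof.* Suppose $\delta=5$, and let $\mathcal F=\ker d\pi$. Outside a subset of codimension two, this is a rank two subbundle of $T_Y$ closed under brackets. We have $\det\mathcal F=H-2F+D$ for some $D\ge0$.

Take a local basis $\partial_1,\partial_2$ of $\mathcal F$. Express the $x_i$ as functions $f_i$, using local generators of $H$ and of $\mathcal O_{\mathbb P^1}(1)$. The determinants
$$\det\big(f_i,\ \partial_1f_i,\ \partial_2f_i,\ \partial_1^2f_i,\ \partial_1\partial_2f_i,\ \partial_2^2f_i\big)_{0\le i\le5}$$
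glue to a section of
$$6H-aF-4\det\mathcal F=2H-(a-8)F-4D.$$
This gives a member of $|2H-(a-8)F|$ inducing the Wronskian divisor on $T$. By Lemmas 4.2 and 2.5 and convexity, that divisor has log canonical threshold at least $\frac1{12}$. Lemma 2.4 gives $a-8\le24$. So $\dim V\le38$, contradicting (1). ∎

**Proposition 4.4.** *If $d\ge72$ and $X$ has a del Pezzo fibration, then there is a valuation satisfying the assumptions of Lemma 2.2.*

*Proof.* We know that $6\le\delta\le9$. Take coordinates $t,u_1,u_2$ at a general point of a general fibre $F=\{t=0\}$. Order monomials first by the exponent of $t$, then by total degree, then lexicographically.

Adding to each $x_i$ a combination of the preceding ones, we may assume that the $x_i|_F$ have distinct values $v_i\in\mathbb N^2$. Then
$$A=\{(j,v_i):0\le j\le a_i\}.$$
Write $|v|$ for the sum of the coordinates of $v$. By Lemma 4.2, the $v_i$ include the six points with $|v|\le2$. In particular $A$ affinely generates $\mathbb Z^3$.

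There are between one and four further points $v_i$. Hence $(1,1)$ is interior to $\Pi=\operatorname{conv}\{v_i\}$. Each further point satisfies $2|v_i|\le\operatorname{Vol}(\Pi)\le\delta$, the second inequality following as in Lemma 2.2. Thus $|v_i|\in\{3,4\}$.

Suppose that $(1,1,1)$ is not interior to $P$. Then some nonzero affine function $\varphi(v)-cj$ is nonnegative on $A$ and vanishes at $(1,1,1)$. Since $\varphi\ge0$ on $\Pi$ and $(1,1)$ is interior to $\Pi$, we have $c=\varphi(1,1)>0$. Normalize $c=1$, so that $a_i\le\varphi(v_i)$, and put $r=\varphi(0,0)\ge0$.

The sum of $\varphi$ over the six points with $|v|\le2$ is $2r+4$. On the segment from $(2,0)$ to $(0,2)$ we have $0\le\varphi\le2$. So each further point satisfies
$$0\le\varphi(v_i)\le|v_i|-(|v_i|/2-1)r\le4-r/2.$$
Hence $a\le2r+4+4(4-r/2)=20$, whereas (1) gives $a\ge29$. ∎

## 5. The case without del Pezzo fibrations

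Assume that $d\ge72$ and that $X$ has no del Pezzo fibration. By Proposition 3.1, $X$ is cut out by quadrics.

By Lemma 2.3, $X$ has no pencil of degree at most $8$. The Picard group of a resolution is countable, so $X$ contains only countably many surfaces of degree at most $8$. We fix a very general point $x\in X$, lying on none of them.

**Lemma 5.1.** *No line of $X$ passes through $x$.*

*Proof.* The scheme of lines through $x$ is cut out by conics in $\mathbb P(T_xX)$. It is finite, since no plane or quadric surface in $X$ passes through $x$. It therefore has length at most four.

If lines covered $X$, there would thus be a $\mathbb P^1$-bundle $U$ over a smooth surface and a dominant map $U\to X$ of degree at most four, taking the fibres $\ell$ to lines. This map is separable because $p>4$. As $X$ is canonical, local generators of $\omega_X$ pull back to nonzero regular forms. Hence $-2=K_U\cdot\ell\ge K_X\cdot\ell=-1$, a contradiction. ∎

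We now use the classical projection from the tangent space. Let $X_1$ be the blow-up of $X$ at $x$, with exceptional divisor $E$, and put $L=H-2E=-K_{X_1}$.

The intersection of $X$ with its embedded tangent space at $x$ is a cone with vertex $x$, so it is supported at $x$. The conics defining the lines through $x$ belong to the restriction of $|L|$ to $E$, and have no common zero. Hence $|L|$ is free.

The Stein factorization $X_1\to X_2$ of the resulting map is crepant. So $X_2$ is a Gorenstein canonical Fano threefold of degree $d-8\ge64$. By Proposition 3.1, (E) and Lemma 2.1, a general $S_2\in|-K_{X_2}|$ is a K3 surface with rational double points.

Its preimage $S_1\in|L|$ is integral, has trivial dualizing sheaf and is birational to $S_2$. On the minimal resolution $S$ of the normalization of $S_1$, the class $-K_S$ is represented by an effective divisor containing the conductor. This divisor is zero, as $S$ is birational to a K3 surface. Thus $S_1$ is normal and $S$ is a smooth K3 surface. If $C$ denotes the pullback of $E$, then on $S$ we have
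$$H^2=d,\qquad H\cdot C=0,\qquad C^2=-2 .$$

**Lemma 5.2.** *The divisor $H-4C$ is nef on $S$.*

*Proof.* It is effective by Riemann–Roch. Suppose that it is negative on an irreducible curve $\Delta$, and put $m=C\cdot\Delta$. Then $\Delta^2=-2$, $m\ge1$ and $H\cdot\Delta\le4m-1$. The Hodge index theorem for $H$ and $\Delta+\frac m2C$ gives
$$72\,(m^2/2-2)\le(4m-1)^2 .$$
So $m\le2$ and $H\cdot\Delta\le7$.

The image of $\Delta$ in $X_1$ is a curve which meets $E$ and is not contained in it. It lies in the base locus of $|H-4E|$, and this system is nonempty because $\dim V>20$. As $S_1$ is general in a free system, the curve lies on a fixed prime divisor $\widetilde F\ne E$. The image $F\subset X$ of this divisor passes through $x$. We show that $H^2\cdot F\le8$, contradicting the choice of $x$.

If $\widetilde F$ is not contracted in $X_2$, then by Bertini's theorem the cycle $\widetilde F\cdot S_1$ is an integral curve. Hence $H^2\cdot F=H\cdot\Delta\le7$.

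Otherwise $\widetilde F$ is contracted to a curve, since it meets $S_1$. We take strict transforms on a terminal model $Y$ and on its blow-up at $x$, keeping the notation. Put $\mu=\operatorname{mult}_xF$. From $L^2\cdot\widetilde F=0$ we get $H^2\cdot F=4\mu$.

On the normalization of $\widetilde F$ write $L\equiv n\Gamma$, where the integral curve $\Gamma$ is a general fibre of the Stein factorization. Then $n(E\cdot\Gamma)=2\mu$, so $n\le2\mu$. The curve $\Gamma$ avoids the singular points of the threefold and $L\cdot\Gamma=0$. Adjunction therefore gives $\widetilde F\cdot\Gamma\ge-2$. Consequently
$$H\cdot F^2-2\mu^2=L\cdot\widetilde F^2\ge-4\mu .$$
The Hodge index theorem on $Y$ gives $16\mu^2\ge d\,(2\mu^2-4\mu)$. Since $d\ge72$, this forces $\mu\le2$, and so $H^2\cdot F\le8$. ∎

**Proposition 5.3.** *If $d\ge72$ and $X$ has no del Pezzo fibration, then there is a valuation satisfying the assumptions of Lemma 2.2.*

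*Proof.* For $j=3,4$, the divisor $H-jC$ is nef and big on the K3 surface $S$. It has no higher cohomology [SD2], so $h^0(H-jC)=d/2-j^2+2$.

Let $V_j\subset V$ be the space of sections of multiplicity at least $j$ at $x$. The restriction $V_j\to H^0(S,H-jC)$ is injective, as $H-jE-L=(2-j)E$ has no sections. Thus $V_3$ has codimension at least $10$ in $V$, and $V_4$ has codimension at least $17$.

Use the graded lexicographic order at $x$. Then $A$ contains all ten points of degree at most two, and at least seven points of degree three. In particular it affinely generates $\mathbb Z^3$.

Suppose that $(1,1,1)$ is not interior to $P$. Then there is $\lambda\ne0$ with $\lambda\cdot w\le\lambda_1+\lambda_2+\lambda_3$ for all $w\in A$. The points $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ show that the $\lambda_i$ satisfy the triangle inequalities. After relabelling,
$$0\le\lambda_1\le\lambda_2\le\lambda_3\le\lambda_1+\lambda_2.$$
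Only six points of degree three have $w_1>0$, so $A$ contains one with $w_1=0$. This gives $3\lambda_2\le2\lambda_1+2\lambda_2$.

We may therefore normalize $\lambda_1=1$ and $\lambda_2=r\in[1,2]$. Every $w\in A$ then satisfies
$$w_1+r(w_2+w_3)\le2+2r .$$
Count the solutions according to the value of $w_2+w_3$. For $r=1$ there are $5+8+9+8+5=35$. For $1<r\le2$ there are at most $7+10+9+4=30$. Both contradict $|A|\ge39$. ∎

## 6. Proofs of the main results and final remarks

*Proof of Theorem 1.1.* Assume $d\ge72$. By Propositions 4.4 and 5.3, Lemma 2.2 applies. So $d=72$ and $X$ is one of the two weighted projective spaces. Conversely, both are Gorenstein toric varieties, hence canonical, and both have degree $72$. ∎

*Proof of Corollary 1.2.* Let $X\subset\mathbb P^{g+1}$ be an integral threefold with hyperplane section $S$. The surface $S$ is arithmetically Gorenstein by [SD2], hence so is $X$, and $\omega_X=\mathcal O_X(-1)$. Since $X$ is smooth along $S$, it has isolated singularities and is normal. Its degree exceeds $72$, so it is not canonical by Theorem 1.1.

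We now argue as Ishii [Is] does over $\mathbb C$. Let $f:Y\to X$ be a relative minimal model of a resolution. Then $K_Y=-H-B$, where $H$ is the hyperplane class and $-B$ is $f$-nef. The divisor $B$ is effective by the negativity lemma, it is nonzero, and $f(B)$ is finite.

Choose an extremal ray on which $B$ is positive. It is $K_Y$-negative; let $h:Y\to Z$ be its contraction. No curve $C$ in the ray is contracted by $f$, so $H\cdot C\ge1$ and $K_Y\cdot C<-1$. The fibres of $h$ have dimension at most one, since a larger fibre would meet $B$ in a curve.

Suppose that $h$ is birational. Both $Y$ and $Z$ underlie klt pairs, so they have rational singularities [ABL, Cor. 1.3]. Hence $R^1h_*\mathcal O_Y=0$ and, by duality, $R^1h_*\omega_Y=0$. A contracted curve $C$ is then isomorphic to $\mathbb P^1$, and $(\omega_Y\otimes\mathcal O_C)/\text{torsion}$ has degree at least $-1$. This gives $K_Y\cdot C\ge-1$, a contradiction.

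So $Z$ is a surface, and a general fibre $C$ satisfies $K_Y\cdot C=-2$. Then $H\cdot C=B\cdot C=1$. Thus $X$ is covered by lines through a point of $f(B)$, and is a cone. ∎

**Remark 6.1.** Corollary 1.2 is sharp. A general anticanonical section of $\mathbb P(1,1,1,3)$ is a smooth K3 surface of genus $37$.

**Remark 6.2.** The inequality of Theorem 1.1 also holds when $-K_X$ is only nef and big, in particular for smooth weak Fano threefolds. Indeed, $|-mK_X|$ is free for all large $m$ by [ABL, Cor. 1.5]. So the anticanonical model is a Gorenstein canonical Fano threefold of the same degree.

**Remark 6.3.** The argument also works in characteristic zero, where it reduces Prokhorov's theorem to the toric case. It does not cover $p=2,3,5$.
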